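# Abelian normal subgroups and the largest character degree: the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $b(G)$ be the largest degree of an irreducible complex character of a finite group $G$. By a theorem of Isaacs and Passman, $G$ has an abelian normal subgroup whose index is bounded in terms of $b(G)$. The best general bounds known to us are $b(G)^8$ for an abelian subgroup and $b(G)^{12}$ for a normal one.

We prove that every finite group has a characteristic abelian subgroup of index at most $b(G)^4$. The exponent $4$ is optimal for normal abelian subgroups, even among solvable groups. For characteristic subgroups the bound is optimal up to a factor of $4$.

The bound remains true when $b(G)$ is replaced by the geometric mean of the character degrees with respect to the Plancherel measure. In this form it is attained by infinitely many groups.

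## 1 Introduction

We study the relation between two measures of how far a finite group $G$ is from being commutative. One is the largest degree $b(G)$ of an irreducible complex character. The other is the smallest index of an abelian normal subgroup.

One direction is elementary: an abelian subgroup of index $t$ forces $b(G)\le t$. Isaacs and Passman [13] proved in 1964 that, conversely, some abelian subgroup has index bounded by a function of $b(G)$. This raised the problem of finding the right function. They obtained the bound $b(G)^4$ for nilpotent groups [14], with a subgroup that need not be normal. Gluck [9] showed that a polynomial bound holds in general.

The best general estimate known to us is due to Cossey, Halasi, Maróti and Nguyen [4]. They showed that the Fitting subgroup $F(G)$ has index at most $b(G)^4$, which gives an abelian subgroup of index at most $b(G)^8$. Applying the Chermak–Delgado theorem [3] inside $F(G)$ gives an abelian normal subgroup of index at most $b(G)^{12}$. These arguments treat $G/F(G)$ and $F(G)$ separately, so the exponents add up, and normality costs a further squaring in $F(G)$.

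Our **main result** is that the optimal exponent for abelian normal subgroups is $4$. We prove it by following a single quantity along a decreasing sequence of pairs of subgroups. This quantity is built from the entropy of the Plancherel measure. The classification of finite simple groups enters only through one published bound on the number of conjugacy classes, and is not needed for solvable groups.

**Related work** Gluck [9] conjectured that $|G:F(G)|\le b(G)^2$ for solvable $G$, and Moretó and Wolf [15] proved this with exponent $3$. We do not address that conjecture. Nor do we determine the best exponent for abelian subgroups that need not be normal, for which our theorem lowers the upper bound from $8$ to $4$.

For $p$-groups of class two, the question resembles one about spaces of matrices of bounded rank. The corresponding fact there is that non-commutative rank is at most twice the rank (Flanders [6], Fortin and Reutenauer [7]), with an optimal factor $2$ (Derksen and Makam [5]). Theorem 4 below can be read as a version of this fact for arbitrary finite groups.

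One step of the proof uses the principle that extremizers of certain inequalities are closed under convolution. It is familiar from Ball's argument for Brascamp–Lieb inequalities (see [1]) and from the entropy argument of Geng and Nair [8]. For homomorphisms of finite abelian groups, Brascamp–Lieb constants are known to be attained on subgroups [2].

## 2 Background and statement of the results

Groups are finite except in Corollary 6 and Section 5. We write $[x,y]=xyx^{-1}y^{-1}$ and $K'=[K,K]$. Logarithms are natural, and $H(\cdot)$ denotes Shannon entropy.

**Definition 1.** *The* Plancherel measure *of $G$ gives an irreducible character $\chi$ the probability $\chi(1)^2/|G|$. The* mean degree *of $G$ is*
$$g(G)=\prod_{\chi\in \mathrm{Irr}(G)}\chi(1)^{\chi(1)^2/|G|}.$$

Clearly $g(G)\le b(G)$. If $\chi$ is drawn from the Plancherel measure, then
$$H(\chi)=\log|G|-2\log g(G). \tag{1}$$

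**The Chermak–Delgado measure** Put
$$m(G)=\max_{X\le G}|X|\,|C_G(X)|.$$
Note that $m(S)\le m(G)$ for every subgroup $S\le G$.

**Theorem 2** ([3]; see [12, Section 1G]). *Every group $G$ has a characteristic abelian subgroup $A$ with $|A|\,|C_G(A)|=m(G)$.*

In particular, $m(G)=|G|$ if $G$ has no nontrivial solvable normal subgroup. For such groups we need a result of Guralnick and Robinson, which depends on the classification.

**Theorem 3** ([10]). *A group $G$ with no nontrivial solvable normal subgroup has at most $|G|^{1/2}$ conjugacy classes.*

**The optimal bound** We can now state the main theorem.

**Theorem 4.** *Every finite group $G$ has a characteristic abelian subgroup $A$ such that*
$$b(G)^2\;\le\;|G:A|\,|G:C_G(A)|\;\le\;g(G)^4. \tag{2}$$
*In particular, $|G:A|\le b(G)^4$.*

Comparing the two ends of (2) shows that $g(G)\ge\sqrt{b(G)}$ in every finite group. For the $t$-th direct power of the quaternion group we have $b(G)^2=g(G)^4=4^t$, so both inequalities in (2) are equalities.

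The last assertion of Theorem 4 is also essentially best possible.

**Theorem 5.** *(a) For every $\varepsilon>0$ there are solvable groups $G$, with $b(G)$ arbitrarily large, in which every abelian normal subgroup has index at least $b(G)^{4-\varepsilon}$.*

*(b) There are $2$-groups $G$, with $b(G)$ arbitrarily large, in which every characteristic abelian subgroup has index at least $b(G)^4/4$.*

**Infinite groups** Isaacs and Passman also considered arbitrary groups, where polynomial identities take the place of a bound on degrees. Theorem 4 carries over to this setting.

**Corollary 6.** *Let $G$ be any group whose group algebra $\mathbb C[G]$ satisfies a nonzero polynomial identity of degree $d$. Then $G$ has an abelian normal subgroup of index at most $(d/2)^4$.*

We prove these three results in Sections 3, 4 and 5.

## 3 Proof of Theorem 4

The induction requires a statement about pairs of groups and projective representations.

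A *twisted group algebra* of $K$ is an associative complex algebra $\mathcal A=\bigoplus_{k\in K}\mathbb C u_k$ with $u_1=1$ and $u_ku_l\in\mathbb C^\times u_{kl}$. It is semisimple. Let $\mathrm{Irr}(\mathcal A)$ be the set of its irreducible representations up to isomorphism, and let $\theta(1)$ be the dimension of $\theta$. The Plancherel measure on $\mathrm{Irr}(\mathcal A)$ gives $\theta$ the probability $\theta(1)^2/|K|$. It is invariant under all automorphisms of $\mathcal A$. For $L\le K$ put $\mathcal A_L=\bigoplus_{l\in L}\mathbb C u_l$.

**Definition 7.** *A* system *$(\mathcal A,K,M)$ consists of groups $K\trianglelefteq M$, a twisted group algebra $\mathcal A$ of $K$, and an action of $M$ on $\mathcal A$ by algebra automorphisms such that*

- *each $x\in M$ maps $\mathbb Cu_k$ onto $\mathbb Cu_{xkx^{-1}}$ for all $k\in K$;*
- *each $k\in K$ acts as conjugation by $u_k$.*

*For Plancherel distributed $\theta\in\mathrm{Irr}(\mathcal A)$, let $h(\mathcal A,M)=H(M\theta)$ be the entropy of the orbit of $\theta$. The* potential *of the system is*
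$$\psi(\mathcal A,K,M)=h(\mathcal A,M)+\tfrac12\log|M:K|.$$

**Theorem 8.** *Every system satisfies $\psi(\mathcal A,K,M)\le\frac12\log m(M)$.*

Theorem 4 follows from this statement. Take the system $(\mathbb C[G],G,G)$. Inner automorphisms fix every irreducible representation, so its potential is given by (1). Theorem 8 therefore says that
$$|G|^2/m(G)\le g(G)^4.$$
With $A$ as in Theorem 2, this is the second inequality in (2).

For the first inequality put $C=C_G(A)$. Since $A$ is central in $C$, we have $b(C)^2\le|C:A|$. Hence
$$b(G)^2\le |G:C|^2\,b(C)^2\le|G:C|\,|G:A|.$$

The rest of the section proves Theorem 8. We begin with some facts about restriction.

**Clifford theory** Fix a system $(\mathcal A,K,M)$ and a subgroup $L\le K$ that is normal in $M$. Then $(\mathcal A_L,L,M)$ is a system. We say that $\theta\in\mathrm{Irr}(\mathcal A)$ *lies over* $\sigma\in\mathrm{Irr}(\mathcal A_L)$ if the multiplicity $e(\theta,\sigma)$ of $\sigma$ in the restriction of $\theta$ is positive.

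We use the following standard facts [11, Chapters 6 and 11]. The twisted case reduces to the ordinary one by passing to a finite central extension of $K$.

- The representations over which a given $\theta$ lies form one $K$-orbit.
- Let $K_\sigma$ be the stabilizer of $\sigma$. The representations $\theta$ over $\sigma$ correspond bijectively to the irreducible representations $\eta$ of a twisted group algebra $\mathcal B_\sigma$ of $K_\sigma/L$. Moreover,
$$e(\theta,\sigma)=\eta(1),\qquad \theta(1)=|K:K_\sigma|\,\sigma(1)\,\eta(1). \tag{3}$$
- Explicitly, for $s\in K_\sigma$ there is an invertible operator $T_s$ with $T_s\sigma(a)T_s^{-1}=\sigma(u_sau_s^{-1})$ for all $a\in\mathcal A_L$. On the $\sigma$-isotypic component of $\theta$, the element $u_s$ acts as $T_s\otimes\eta_s$. Up to a scalar, $\eta_s$ is the image under $\eta$ of the basis element of $\mathcal B_\sigma$ indexed by $sL$.

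Define a random pair $(\theta,\sigma)$ by
$$\Pr(\theta,\sigma)=\theta(1)\,\sigma(1)\,e(\theta,\sigma)/|K|. \tag{4}$$
Counting dimensions in restricted and induced representations shows that both marginals are Plancherel measures. By (3), the law of $\theta$ given $\sigma$ is the Plancherel measure of $\mathcal B_\sigma$. Put
$$\Delta(L)=H(\theta\mid\sigma).$$

**Proposition 9.** *(a) We have $h(\mathcal A,M)-h(\mathcal A_L,M)\le\Delta(L)$, with equality if $M=K$.*

*(b) Suppose that $K/L$ is abelian, and let $\Lambda=\mathrm{Hom}(K/L,\mathbb C^\times)$ act on $\mathcal A$ by $u_k\mapsto\lambda(k)u_k$. Let $X$ be a group of automorphisms of $\mathcal A$ that contains $\Lambda$ and preserves $\mathcal A_L$. Then $H(X\theta)\le H(X\sigma)$.*

*Proof.* (a) The orbit $M\theta$ determines $M\sigma$, so the difference on the left equals $H(M\theta\mid M\sigma)$. The law (4) is $M$-invariant, so the law of $M\theta$ given $\sigma$ depends only on $M\sigma$. Thus the difference equals $H(M\theta\mid\sigma)$, which is at most $H(\theta\mid\sigma)$. If $M=K$ then $M\theta=\{\theta\}$, and equality holds.

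(b) Suppose that $\theta$ and $\theta'$ lie over the same $\sigma$. The abelian group $K/L$ acts on the nonzero space $\mathrm{Hom}_{\mathcal A_L}(\theta,\theta')$ by $f\mapsto\theta'(u_k)f\,\theta(u_k)^{-1}$. A common eigenvector is an isomorphism from a $\Lambda$-twist of $\theta$ onto $\theta'$. Hence $\theta'\in\Lambda\theta$. It follows that $X\sigma$ determines $X\theta$. $\square$

We will also use the following observation. If a finite group $X$ acts on a finite set and $\omega$ is a random point with an $X$-invariant law, then $\omega$ is uniform within its orbit. Therefore
$$H(X\omega)=H(\omega)-\mathbb E\log|X\omega|. \tag{5}$$

### 3.1 Proof overview: main theorems

The *size* of a system is $|K|+|M|$. We show that a system can be made smaller without decreasing its potential, until $K$ is central in $M$ or is not solvable. There are two reductions, according to whether $M$ acts nontrivially on $K/K'$.

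**Theorem 10.** *If $[K,M]\ne K'$, then there is a system $(\mathcal A_1,K_1,M_1)$ of smaller size with $M_1\le M$ and*
$$\psi(\mathcal A_1,K_1,M_1)\ge\psi(\mathcal A,K,M).$$

**Theorem 11.** *If $K$ is solvable and $[K,M]=K'\neq1$, then there is a subgroup $L<K$, normal in $M$, with*
$$\Delta(L)\le\tfrac12\log|K:L|. \tag{6}$$

Let us deduce Theorem 8 by induction on the size. If $[K,M]\ne K'$, we apply Theorem 10 and use $m(M_1)\le m(M)$. If $[K,M]=K'=1$, then $K$ is central in $M$, and
$$\psi(\mathcal A,K,M)\le\log|K|+\tfrac12\log|M:K|=\tfrac12\log(|K||M|)\le\tfrac12\log m(M).$$

In the remaining cases it suffices to find $L<K$, normal in $M$, that satisfies (6). Indeed, Proposition 9(a) then gives $\psi(\mathcal A,K,M)\le\psi(\mathcal A_L,L,M)$, and the induction hypothesis applies. For solvable $K$, Theorem 11 supplies such an $L$.

Suppose that $K$ is not solvable. Let $L$ be its largest solvable normal subgroup and put $Q=K/L$. Then $m(Q)=|Q|$ by Theorem 2. Fix $\sigma\in\mathrm{Irr}(\mathcal A_L)$ and put $S=K_\sigma/L$. The law of $\theta$ given this $\sigma$ has entropy $\psi(\mathcal B_\sigma,S,S)$.

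- If $S\ne Q$, the system $(\mathcal B_\sigma,S,S)$ is smaller than the given one. By induction its potential is at most $\frac12\log m(S)\le\frac12\log m(Q)=\frac12\log|Q|$.
- If $S=Q$, the number of irreducible representations of $\mathcal B_\sigma$ is at most the number of conjugacy classes of $Q$. By Theorem 3 the entropy is again at most $\frac12\log|Q|$.

Averaging over $\sigma$ gives (6), and completes the induction.

The proof of Theorem 10 rests on a statement about arbitrary group actions.

**Theorem 12.** *Let a finite group $\Gamma$ act on a finite set, and let $\omega$ be a random point with a $\Gamma$-invariant law. Then the function*
$$\varphi(X)=\tfrac12\log|X|-\mathbb E\log|X\omega|$$
*attains its maximum over subgroups $X\le\Gamma$ at a normal subgroup.*

We prove Theorem 12 in Section 3.2, Theorem 10 in Section 3.3, and Theorem 11 in Section 3.4.

### 3.2 Proof of Theorem 12

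For a random element $x\in\Gamma$ independent of $\omega$, put
$$\Phi(x)=\tfrac12H(x)-H(x\omega\mid\omega).$$
This is a continuous function of the law of $x$, and it equals $\varphi(X)$ when $x$ is uniform on a subgroup $X$. Since the law of $\omega$ is invariant, $\Phi(axb)=\Phi(x)$ for fixed $a,b\in\Gamma$. It suffices to show that $\Phi$ is maximized by the uniform law on a normal subgroup.

**Lemma 13.** *If $x$ and $y$ are independent maximizers of $\Phi$, then $z=xy$ is a maximizer.*

*Proof.* We have
$$H(x)+H(y)=H(z)+H(y\mid z). \tag{7}$$
The point $y\omega$ has the same law as $\omega$, and $x$ is independent of $(y,\omega)$. The chain rule gives
$$
\begin{aligned}
H(y\omega\mid\omega)+H(x\omega\mid\omega)&=H(y\omega,z\omega\mid\omega)\\
&=H(z\omega\mid\omega)+H(y\omega\mid\omega,z\omega)\\
&\ge H(z\omega\mid\omega)+H(y\omega\mid\omega,z).
\end{aligned}\tag{8}
$$
Let $y_a$ have the law of $y$ conditioned on $z=a$. Combining (7) and (8), we obtain
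$$\Phi(x)+\Phi(y)\le\Phi(z)+\sum_a\Pr(z=a)\,\Phi(y_a).$$
The last sum is at most $\max\Phi$. Hence $\Phi(z)=\max\Phi$. $\square$

Choose a maximizer $x$ whose support $N$ is as large as possible. After a translation we may assume that $1\in N$. For every $a\in\Gamma$, Lemma 13 gives a maximizer with support $N\cdot aNa^{-1}$. This set contains $N$, so it equals $N$. Consequently $NN=N$ and $aNa^{-1}\subseteq N$, and $N$ is a normal subgroup.

The product of $t$ independent copies of $x$ is a maximizer for every $t$. Since $x$ has full support on $N$, the laws of these products converge to the uniform law on $N$. By continuity this law is a maximizer. $\square$

### 3.3 Proof of Theorem 10

Let $\widehat K=\mathrm{Hom}(K,\mathbb C^\times)$ act on $\mathcal A$ by $u_k\mapsto\lambda(k)u_k$. Together with the action of $M$, this gives an action of $\widehat K\rtimes M$. The subgroup $K\le M$ acts trivially on $\widehat K$ and on $\mathrm{Irr}(\mathcal A)$. Hence
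$$\Gamma=\widehat K\rtimes(M/K)$$
acts on $\mathrm{Irr}(\mathcal A)$ and preserves the Plancherel measure.

By Theorem 12 there is $N\trianglelefteq\Gamma$ with $\varphi(N)\ge\varphi(M/K)$. Adding $H(\theta)$ to both sides and using (5), we get
$$\psi(\mathcal A,K,M)\le H(N\theta)+\tfrac12\log|N|. \tag{9}$$

Put $\Lambda=N\cap\widehat K$, and let $K_1$ be the intersection of the kernels of the characters in $\Lambda$. Then $K_1\trianglelefteq M$, the quotient $K/K_1$ is abelian, and $\Lambda=\mathrm{Hom}(K/K_1,\mathbb C^\times)$. Let $M_1/K$ be the image of $N$ in $M/K$. Then
$$|N|=|K:K_1|\,|M_1:K|=|M_1:K_1|. \tag{10}$$

Let $\widetilde N$ be the preimage of $N$ in $\widehat K\rtimes M$, and put $\mathcal A_1=\mathcal A_{K_1}$. The group $\widetilde N$ preserves $\mathcal A_1$, and $\Lambda$ acts trivially on it. We thus obtain an action of $\widetilde N/\Lambda\cong M_1$ on $\mathcal A_1$.

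This action may differ from the original one, but only by scalars on the basis elements. So it satisfies the first condition of Definition 7. It satisfies the second because $\widetilde N$ contains the subgroup $K\le M$. Therefore $(\mathcal A_1,K_1,M_1)$ is a system.

Proposition 9(b), applied to the automorphisms induced by $\widetilde N$, gives $H(N\theta)\le h(\mathcal A_1,M_1)$. By (9) and (10), the potential has not decreased.

It remains to check that the size has decreased. Otherwise $\Lambda=1$ and $M_1=M$, so $N$ is a normal complement to $\widehat K$ in $\Gamma$. Then $N$ centralizes the abelian group $\widehat K$, and so does $\Gamma=\widehat KN$. Thus $M$ acts trivially on $\widehat K$, and hence on $K/K'$. This contradicts $[K,M]\ne K'$. $\square$

### 3.4 Proof of Theorem 11

Since $[K,M]=K'$, every subgroup between $K'$ and $K$ is normal in $M$. Choose $Y\trianglelefteq M$ such that $V=K'/Y$ is a chief factor of $M$. As $K$ is solvable, $V$ is elementary abelian. Lemmas 14 and 16 treat the two possibilities for the action of $K$ on $V$.

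**Lemma 14.** *If $K$ centralizes $V$, then some subgroup $L$ with $K'\le L<K$ satisfies (6).*

*Proof.* Take a nontrivial character of $V$ and regard it as a character $\lambda_0$ of $K'$. Its kernel $Y_0$ is normal in $K$. Since $K/Y$ has class two,
$$B(s,t)=\lambda_0([s,t])$$
is a nontrivial alternating bicharacter of $K$. Let $L$ be its radical. Then $K'\le L<K$, and $B$ induces a nondegenerate bicharacter on $K/L$.

The group $L/Y_0$ is the centre of $K/Y_0$. So $\lambda_0$ extends to a $K$-invariant linear character $\lambda$ of $L$. For $\sigma\in\mathrm{Irr}(\mathcal A_L)$ define $\sigma'$ by $\sigma'(u_l)=\lambda(l)\sigma(u_l)$. The map $\sigma\mapsto\sigma'$ preserves the Plancherel measure. Since $\lambda$ is $K$-invariant, $K_{\sigma'}=K_\sigma$, and the same operators $T_s$ serve for both representations.

The group $S=K_\sigma/L$ is abelian. The commutators of basis elements of $\mathcal B_\sigma$ are therefore scalars, and they define an alternating bicharacter $\beta_\sigma$ on $S$. Let $R_\sigma$ be its radical. The centre of $\mathcal B_\sigma$ is spanned by the basis elements indexed by $R_\sigma$. So exactly $|R_\sigma|$ representations lie over $\sigma$, and
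$$\Delta(L)\le\mathbb E\log|R_\sigma|. \tag{11}$$

For $s,t\in K_\sigma$, the element $[u_s,u_t]$ is a multiple of $u_{[s,t]}\in\mathcal A_L$. Taking commutators of the operators $T_s\otimes\eta_s$ gives
$$\sigma([u_s,u_t])=\beta_\sigma(s,t)\,[T_s,T_t].$$
The same identity holds for $\sigma'$, and its left side is multiplied by $\lambda([s,t])$. Hence $\beta_{\sigma'}=B\beta_\sigma$ on $S$.

If $s\in R_\sigma$ and $t\in R_{\sigma'}$, it follows that $B(s,t)=1$. Since $B$ is nondegenerate on $K/L$, we conclude that
$$|R_\sigma|\,|R_{\sigma'}|\le|K:L|.$$
Take logarithms and expectations. As $\sigma$ and $\sigma'$ have the same law, (11) gives (6). $\square$

Assume now that $K$ does not centralize $V$. Put $L_1=C_K(V)$ and $C=K/L_1$. Then $K'\le L_1<K$.

The action of $C$ on $V$ commutes with that of $M$, because $[K,M]\le L_1$. By Schur's lemma, $C$ embeds in the multiplicative group of the finite field $\mathrm{End}_M(V)$. In particular,
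$$t-1\text{ is invertible on }V\text{ for all }t\in C\setminus\{1\},\qquad 2\le|C|<|V|. \tag{12}$$

**Lemma 15.** *There is a subgroup $L_2\le L_1$, normal in $M$, such that $L_1/L_2\cong V$ as $M$-modules.*

*Proof.* Fix $t\in K\setminus L_1$. Since $L_1$ centralizes $V$, the map $x\mapsto[t,x]Y$ is a homomorphism $L_1\to V$. Let $L_2$ be its kernel. On $K'/Y$ the map induces $t-1$, which is bijective by (12). Hence $L_1=K'L_2$ and $K'\cap L_2=Y$.

The group $L_2$ consists of the elements of $L_1$ that commute with $t$ modulo $Y$. Every $M$-conjugate of $t$ lies in $K't$, and $K'$ commutes with $L_1$ modulo $Y$. So all these conjugates define the same subgroup $L_2$. Thus $L_2\trianglelefteq M$, and $L_1/L_2\cong K'/Y$. $\square$

**Lemma 16.** *At least one of $L_1$ and $L_2$ satisfies (6).*

*Proof.* Put $\Lambda=\mathrm{Hom}(L_1/L_2,\mathbb C^\times)$. The group $\Lambda\rtimes C$ acts on $\mathrm{Irr}(\mathcal A_{L_1})$. Let $\sigma$ be Plancherel distributed on this set. Let $O=\Lambda\sigma$ be its $\Lambda$-orbit, and let $C_\sigma$ and $C_O$ be the stabilizers of $\sigma$ and $O$ in $C$. Define the random variables
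$$r=|O|,\qquad\gamma=\log|C_O|.$$

First we compute the average size of $C_\sigma$. The set $O$ is a torsor under a quotient of $\Lambda$, and $C_O$ acts on it by affine maps. By (12) and duality, $t-1$ is invertible on this quotient for every $t\in C_O\setminus\{1\}$. So each such $t$ fixes exactly one point of $O$. Since $C_O$ is abelian, all its elements fix that point. Given $O$, the representation $\sigma$ is uniform on $O$, and therefore
$$\mathbb E\bigl[\log|C_\sigma|\;\big|\;O\bigr]=\gamma/r.$$
At most $|C_\sigma|$ representations of $\mathcal A$ lie over $\sigma$. Hence
$$\Delta(L_1)\le\mathbb E[\gamma/r]. \tag{13}$$

Next apply Proposition 9(b) to $L_2\le L_1$ and to the automorphisms of $\mathcal A_{L_1}$ generated by $\Lambda$ and $K$. It gives $h(\mathcal A_{L_2},K)\ge H(\Lambda C\sigma)$. The equality case of Proposition 9(a), together with (5), now yields
$$
\begin{aligned}
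\Delta(L_2)-\Delta(L_1)&=h(\mathcal A_{L_1},K)-h(\mathcal A_{L_2},K)\\
&\le\mathbb E\bigl[\log|\Lambda C\sigma|-\log|C\sigma|\bigr]\\
&=\mathbb E\bigl[\log r-\gamma+\gamma/r\bigr].
\end{aligned}\tag{14}
$$
In the last step we used $|\Lambda C\sigma|=r\,|C:C_O|$.

Put $a=\log|V|$ and $c=\log|C|$, so that $\log2\le c<a$. From (13) and (14) we obtain
$$\frac{a-c}{c}\,\Delta(L_1)+\Delta(L_2)\;\le\;\mathbb E\Bigl[\log r+\gamma\Bigl(\frac{a+c}{cr}-1\Bigr)\Bigr]. \tag{15}$$

We claim that the expression inside the expectation never exceeds $a$. If $a+c\le cr$, it is at most $\log r\le a$. If $a+c>cr$, then
$$(a+c)\Bigl(1-\frac1r\Bigr)\ge c(r-1)\ge(r-1)\log2\ge\log r.$$
Since $\gamma\le c$, the expression is in this case at most $\log r+(a+c)/r-c\le a$. This proves the claim.

Finally, $\log|K:L_1|=c$ and $\log|K:L_2|=a+c$. If (6) failed for both subgroups, the left side of (15) would exceed $(a-c)/2+(a+c)/2=a$, a contradiction. $\square$

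This proves Theorem 11, and with it Theorems 8 and 4.

## 4 Optimality of the exponent

The examples are built from many groups of class two whose commutator subgroups are identified along a binary simplex code. A character of the resulting group detects only about half of the factors. An invariant abelian subgroup, on the other hand, has to avoid all of them.

### 4.1 Proof of Theorem 5

Let $q=2^s$, where $s$ is a power of $3$ (possibly $s=1$). Let $F$ be the field with $q^2$ elements. Write $\bar x=x^q$, and let $\mathrm{Tr}:F\to\mathbb F_2$ be the trace.

Since $2$ is a primitive root modulo every power of $3$, it has order $2s$ modulo $3s$, and $q\equiv-1\pmod{3s}$. So $F$ contains an element $\zeta$ of order $3s$, and
$$\zeta\bar\zeta=1,\qquad\mathbb F_2[\zeta]=F.$$
Fix $c\in F$ with $c\ne\bar c$.

Let $I$ be the set of nonzero vectors of $\mathbb F_2^k$, and put $n=|I|=2^k-1$. Define a group $E$ on the set $F^I\times\mathbb F_2^k$ by
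$$(x,z)(y,w)=\Bigl(x+y,\;z+w+\sum_{v\in I}\mathrm{Tr}(c\,x_v\bar y_v)\,v\Bigr).$$
The commutator of these two elements is
$$\Bigl(0,\;\sum_{v\in I}\mathrm{Tr}\bigl((c+\bar c)x_v\bar y_v\bigr)\,v\Bigr). \tag{16}$$
Each summand involves a nondegenerate alternating form on the $2s$-dimensional $\mathbb F_2$-space $F$.

A nontrivial character of the central subgroup $\mathbb F_2^k$ is nontrivial on exactly $2^{k-1}$ elements of $I$. Composing it with (16) gives an alternating form of rank $2s\cdot2^{k-1}$. The irreducible characters of $E$ lying over it thus have degree $q^{2^{k-1}}$. All other irreducible characters are linear. Hence
$$b(E)=q^{2^{k-1}}. \tag{17}$$

The group $U=\langle\zeta\rangle^I$ acts on $E$ by multiplying the coordinates $x_v$. These maps are automorphisms because $\zeta\bar\zeta=1$.

**Lemma 17.** *Every $U$-invariant abelian subgroup of $E$ has index at least $q^{2n}$.*

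*Proof.* Let $W\le F^I$ be the projection of such a subgroup. Suppose that $x\in W$ has $x_v\ne0$. Multiply the coordinate $v$ by $\zeta$ and subtract $x$. The result is a nonzero vector of $W$ supported on $v$. Since $\mathbb F_2[\zeta]=F$, it follows that $W$ contains every vector supported on $v$. By (16), the subgroup is then not abelian. So $W=0$. $\square$

For part (b), take $s=1$ and $G=E$. A characteristic abelian subgroup is $U$-invariant. By Lemma 17 and (17), its index is at least $4^{2^k-1}=b(E)^4/4$. Now let $k$ grow.

For part (a), take the solvable group $G=E\rtimes U$. If $A\trianglelefteq G$ is abelian, then Lemma 17 gives
$$|G:A|\ge|E:A\cap E|\ge 2^{2sn}.$$
On the other hand,
$$b(E)\le b(G)\le|U|\,b(E)=(3s)^n\,2^{s2^{k-1}}.$$
Therefore
$$\frac{\log|G:A|}{\log b(G)}\ge\frac{2sn}{s2^{k-1}+n\log_2(3s)}.$$
As $s\to\infty$, the right side tends to $4(1-2^{-k})$. Choosing first $k$ and then $s$ large proves (a). $\square$

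## 5 Groups with a polynomial identity

We prove Corollary 6 by a standard reduction to finite groups. Put $t=(d/2)^4$. By the theorem of Isaacs and Passman ([13]; see [16, Chapter 5]), a group whose complex group algebra satisfies a nonzero polynomial identity has an abelian subgroup of finite index. Hence every finitely generated subgroup $X\le G$ is residually finite.

The algebra of complex $b\times b$ matrices satisfies no nonzero identity of degree less than $2b$. So every finite quotient $\bar X$ of $X$ has $b(\bar X)\le d/2$. By Theorem 4, it has an abelian normal subgroup of index at most $t$.

The group $X$ has only finitely many normal subgroups of index at most $t$. Suppose that none of them is abelian. Choose a nontrivial commutator in each, and take a finite quotient $\bar X$ in which all these commutators survive. Then $\bar X$ has no abelian normal subgroup of index at most $t$, a contradiction.

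Thus the set $\mathcal S(X)$ of abelian normal subgroups of $X$ of index at most $t$ is finite and nonempty. For $X\le X_1$, intersection with $X$ maps $\mathcal S(X_1)$ into $\mathcal S(X)$. An inverse limit of nonempty finite sets is nonempty, so there is a compatible choice of subgroups $A_X\in\mathcal S(X)$. Their union is an abelian normal subgroup of $G$ of index at most $t$. $\square$
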